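# A short proof of the uniform ellipticity of fractional $k$-Hessian operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan and Jiao proved that the fractional $k$-Hessian operator, $2\le k\le n$, is uniformly elliptic on Lipschitz semiconcave strict subsolutions, with constants that are stable as $s\to1$. We give a short proof of their full theorem. Adding the identity to a coefficient matrix raises the corresponding integral by at most a constant. On the other hand, it turns every coefficient matrix outside a compact set into a large multiple of another coefficient matrix. Such matrices therefore cannot compete for the infimum.

## 1. The theorem

Fix $2\le k\le n$. All matrices are real, symmetric and $n\times n$, with inner product $\langle S,T\rangle=\operatorname{tr}(ST)$. Let $\sigma_j(T)$ be the $j$-th elementary symmetric function of the eigenvalues of $T$, and put
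$$
\Gamma=\{T:\sigma_1(T),\dots,\sigma_k(T)>0\},\qquad F=\sigma_k^{1/k},\qquad \mathcal M=\{DF(T):T\in\Gamma\}.
$$
The matrices in $\mathcal M$ are positive definite. For a function $u$ on $\mathbb R^n$ and a matrix $M>0$, write
$$
\delta(u,x,y)=u(x+y)+u(x-y)-2u(x),\qquad w_M(y)=\frac{(\det M)^{-1/2}}{|M^{-1/2}y|^{n+2s}} .
$$
The fractional $k$-Hessian operator is
$$
F_s[u](x)=\inf_{M\in\mathcal M}\ \frac12\int_{\mathbb R^n}\delta(u,x,y)\,w_M(y)\,dy. \tag{1}
$$
We write $F_s^{\theta,\Lambda}[u](x)$ for the same infimum restricted to $\theta I\le M\le\Lambda I$.

The inequality $F_s[u]\ge\eta$ holds *in the viscosity sense* in an open set $\Omega$ if the following is true. Suppose that $N\subset\Omega$ is an open neighbourhood of $x$, that $\psi\in C^2(\overline N)$, that $\psi(x)=u(x)$, and that $\psi>u$ on $N\setminus\{x\}$. Then the function $v$ equal to $\psi$ on $N$ and to $u$ elsewhere satisfies $F_s[v](x)\ge\eta$.

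**Theorem** (Gan–Jiao [GJ, Theorem 1.3]). *Let $\frac12<s_0\le s<1$. Let $u:\mathbb R^n\to\mathbb R$ be $L$-Lipschitz and semiconcave, with $\delta(u,x,y)\le C_0|y|^2$ for all $x,y$. Suppose that*
$$(1-s)F_s[u]\ge\eta_0>0$$
*in the viscosity sense in an open set $\Omega$. Then there are constants $0<\theta\le\Lambda$, depending only on $n,k,s_0,\eta_0,L,C_0$, such that for every $x\in\Omega$ the infimum in (1) is attained at a matrix $M_x\in\mathcal M$ with $\theta I\le M_x\le\Lambda I$. In particular, $F_s[u]=F_s^{\theta,\Lambda}[u]$ in $\Omega$.*

Taking $s_0=s$ gives the statement for fixed $s$. The independence of $\theta,\Lambda$ from $s\in[s_0,1)$ is the stability as $s\to1$.

### Previous results

Caffarelli and Charro [CC] introduced the operator for $k=n$ and proved its uniform ellipticity. Wu [W] defined it for general $k$ and treated $k=2$.

The only earlier proof I know of the theorem for all $k$ is that of Gan and Jiao [GJ]. They show that the integral in (1) is $C^1$ in $M$ and estimate a directional derivative by integration by parts. They then minimize a penalized functional and analyse its Euler–Lagrange equation. This uses the kernel of $D^2F$ and an eigenvalue inequality of Chou–Wang and Hou–Ma–Wu. Finally they remove the penalty.

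Charro, González and Soria-Carro [CGS] proved the case $k=2$ for all $s\in(0,1)$, under a weaker semiconcavity hypothesis. They perturb the coefficient matrix in the direction of the identity and control the effect by a comparison estimate. That strategy is due to them, and their estimate contains Lemma 2(b) below. They construct the perturbed matrix from an explicit description of $\mathcal M$ as a hyperboloid, which is special to $k=2$.

### What is new

The new ingredient is Lemma 1. It produces the perturbed matrix for every $k$ by minimizing a linear function on $\{F=1\}$, with no explicit description of $\mathcal M$. The resulting proof needs no derivatives of the integral, no penalization, no information on the kernel of $D^2F$, and no estimates of individual eigenvalues.

Section 2 contains the whole proof and uses no result of [CC], [W], [GJ] or [CGS]. Section 3 shows that the same argument extends the uniform ellipticity theorem of [CGS] from $k=2$ to all $k$.

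## 2. The proof

We use two classical facts.

* The set $\Gamma$ is an open convex cone and $\sigma_k=0$ on $\partial\Gamma$. On $\Gamma$, the function $F$ is smooth and concave, and $DF>0$. See [G], [CNS].
* Newton's inequalities $p_{j-1}p_{j+1}\le p_j^2$ hold for $p_j=\sigma_j/\binom nj$ and $1\le j<n$.

Let $\Sigma=\{T\in\Gamma:F(T)=1\}$. Since $F$ is homogeneous of degree one, $\mathcal M=DF(\Sigma)$ and $\langle DF(T),T\rangle=F(T)$. Concavity then gives
$$
\langle M,T\rangle\ge F(T)>0\qquad(M\in\mathcal M,\ T\in\Gamma). \tag{2}
$$
On $\Gamma$, the ratios $p_j/p_{j-1}$ for $1\le j\le k$ are positive and nonincreasing in $j$. Hence $p_{k-1}\ge p_1(p_k/p_{k-1})^{k-2}$. For $S\in\Sigma$ we have $\sigma_k(S)=1$ and $\operatorname{tr}DF(S)=\frac{n-k+1}{k}\sigma_{k-1}(S)$, so
$$
\operatorname{tr}S\le C(n,k)\,\big(\operatorname{tr}DF(S)\big)^{k-1}\qquad(S\in\Sigma). \tag{3}
$$
This standard consequence of Newton's inequalities is also used in [GJ].

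### Adding the identity: the matrix

**Lemma 1.** *For every $R>0$ there is a compact set $\mathcal K_R\subset\mathcal M$, depending only on $n,k,R$, such that every $M\in\mathcal M\setminus\mathcal K_R$ satisfies*
$$M+I=tM'\qquad\text{for some } M'\in\mathcal M\text{ and } t>R.$$

*Proof.* The sets $\Sigma_a=\{T\in\Sigma:\operatorname{tr}T\le a\}$ are compact. They are closed because $\sigma_k=0$ on $\partial\Gamma$, and bounded because $|T|^2=(\operatorname{tr}T)^2-2\sigma_2(T)\le a^2$. Since $\Gamma$ is open, there is $c=c(n,k,R)>0$ such that $T-cI\in\Gamma$ for all $T\in\Sigma_R$.

Let $M=DF(S)$ with $S\in\Sigma$. By (2), the linear function $T\mapsto\langle M+I,T\rangle$ exceeds $\operatorname{tr}T$ on $\Sigma$. It therefore attains its minimum $t$ over $\Sigma$ at some point $T$. By the Lagrange multiplier rule, $M+I$ is a multiple of $DF(T)$. Pairing with $T$ identifies the multiple:
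$$M+I=t\,DF(T),\qquad t=\langle M,T\rangle+\operatorname{tr}T.$$

Suppose that $t\le R$. Then $T\in\Sigma_R$, and (2) applied to $T-cI$ gives
$$c\operatorname{tr}M\le\langle M,T\rangle\le R.$$
By (3), $S\in\Sigma_{R'}$ with $R'=C(n,k)(R/c)^{k-1}$. So $\mathcal K_R=DF(\Sigma_{R'})$ has the required property. $\square$

### Adding the identity: the integral

Let $u$ be as in the theorem. Fix $x\in\Omega$, put $g(y)=\delta(u,x,y)$, and define, for $M>0$,
$$
J(M)=\frac{1-s}2\int g(y)\,w_M(y)\,dy=\frac{1-s}2\int\frac{g(\sqrt M\,y)}{|y|^{n+2s}}\,dy .
$$
The hypotheses give $\delta(u,z,y)\le h(y):=\min\{C_0|y|^2,\,2L|y|\}$ for all $z,y\in\mathbb R^n$. With $\omega_n=|\mathbb S^{n-1}|$, splitting the integral at $|y|=1$ gives
$$
\frac{1-s}2\int\frac{h(y)}{|y|^{n+2s}}\,dy\le K:=\omega_n\Big(C_0+\frac{L}{2s_0-1}\Big). \tag{4}
$$
Thus $J(M)$ is well defined in $[-\infty,\infty)$. Clearly $J(tM)=t^sJ(M)$ for $t>0$.

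**Lemma 2.**

*(a) $J\ge\eta_0$ on $\mathcal M$, and $J$ is finite and continuous on $\{M>0\}$.*

*(b) $J(M+I)\le J(M)+K$ for every $M>0$.*

*Proof.* (a) This is the usual passage from a viscosity inequality to a pointwise one, as in [CS], [CC]. By semiconcavity there is a quadratic polynomial $\psi$ with $\psi(x)=u(x)$ and $\psi>u$ elsewhere. For small $r>0$, let $v_r$ equal $\psi$ on $B_r(x)\subset\Omega$ and $u$ elsewhere.

Let $M\in\mathcal M$. The functions $g_r=\delta(v_r,x,\cdot)$ are integrable against $w_M$, satisfy $\frac{1-s}2\int g_rw_M\ge\eta_0$, and decrease to $g$ as $r\downarrow0$. By monotone convergence, $gw_M$ is integrable and $J(M)\ge\eta_0$.

The kernel $w_M$ is comparable to $|y|^{-n-2s}$, locally uniformly in $M>0$. Hence $\int|g(y)|\,|y|^{-n-2s}dy<\infty$, and dominated convergence gives the rest of (a).

(b) Let $Z,Z'$ be independent standard Gaussian vectors in $\mathbb R^n$. Whenever $\varphi(y)|y|^{-n-2s}$ is integrable,
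$$
\int_0^\infty\mathbb E\,\varphi(rZ)\,\frac{dr}{r^{1+2s}}=\kappa\int\frac{\varphi(y)}{|y|^{n+2s}}\,dy,
\qquad \kappa=(2\pi)^{-n/2}\int_0^\infty e^{-\rho^2/2}\rho^{\,n+2s-1}\,d\rho. \tag{5}
$$
To see this, insert the density of $rZ$, apply Fubini's theorem, and substitute $r=|y|/\rho$. (This is Bochner's subordination formula, used for the fractional Monge–Ampère operator in [JS].)

For all $a,b\in\mathbb R^n$,
$$
g(a+b)+g(a-b)-2g(a)=\delta(u,x+a,b)+\delta(u,x-a,b)\le2h(b).
$$
Take $a=r\sqrt M\,Z$ and $b=rZ'$. Covariances of independent Gaussian vectors add, so both $a+b$ and $a-b$ have the law of $r\sqrt{M+I}\,Z$. Therefore
$$
\mathbb E\,g\big(r\sqrt{M+I}\,Z\big)\le\mathbb E\,g\big(r\sqrt M\,Z\big)+\mathbb E\,h(rZ).
$$
Integrate against $\frac{1-s}{2\kappa}\,r^{-1-2s}\,dr$ and use (5) and (4). $\square$

### Proof of the theorem

Let $m=\inf_{\mathcal M}J=(1-s)F_s[u](x)$. By Lemma 2(a), $\eta_0\le m<\infty$. Set
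$$R=(2+K/\eta_0)^{1/s_0}.$$
If $M\in\mathcal M\setminus\mathcal K_R$, then Lemmas 2(b) and 1 give
$$
J(M)\ \ge\ J(M+I)-K\ =\ t^sJ(M')-K\ \ge\ (2+K/\eta_0)\,m-K\ \ge\ 2m.
$$
Since $2m>m$, every minimizing sequence eventually lies in the compact set $\mathcal K_R\subset\mathcal M$. By continuity of $J$, the infimum is attained at some $M_x\in\mathcal K_R$.

As a compact set of positive definite matrices, $\mathcal K_R$ lies in $\{\theta I\le M\le\Lambda I\}$ for some $0<\theta\le\Lambda$ depending only on $n,k,R$. Finally, $R$ depends only on $n,s_0,\eta_0,L,C_0$. $\blacksquare$

## 3. Two extensions

Neither extension is needed for the theorem.

### All $s\in(0,1)$, under the hypothesis of [CGS]

Let $0<s_0\le s<1$. Let $u$ be continuous with $\int|u(y)|(1+|y|)^{-n-2s}dy<\infty$, and suppose that $(1-s)F_s[u]\ge\eta_0>0$ in the viscosity sense in $\Omega$. Let $x\in\Omega$ be a point at which a $C^2$ function touches $u$ from above. Put
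$$\mathcal I(y)=(1-s)\int_{\mathbb R}\frac{\delta(u,x,ry)}{|r|^{1+2s}}\,dr,$$
and assume the nonlocal semiconcavity condition of [CGS]:
$$
\mathcal I(a+b)+\mathcal I(a-b)-2\mathcal I(a)\le2K_0|b|^{2s}\qquad\text{for a.e. }(a,b). \tag{6}
$$

*Then, for every $2\le k\le n$, the conclusion of the theorem holds at $x$, with $\theta,\Lambda$ depending only on $n,k,s_0$ and $K_0/\eta_0$.*

Indeed, the proof of Lemma 2(a) applies with $\psi$ equal to the touching function plus $|\cdot-x|^2$. By (5), $\mathcal I(\sqrt M\,Z)$ is integrable with mean $4\kappa J(M)$. Also $\mathbb E|Z|^{2s}=\omega_n\kappa$. The pair $(a,b)=(\sqrt M\,Z,Z')$ has a density, so we may take expectations in (6). This gives Lemma 2(b) with $K=\omega_nK_0/4$, and the rest of the proof is unchanged.

### The operators $\tilde f_k$

Gan and Jiao remark that their theorem also holds for $\tilde F(T)=F(PT)$ on $P^{-1}\Gamma$, where $PT=(\operatorname{tr}T)I-T$. Our proof covers this case too.

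The linear map $P$ is self-adjoint and invertible, and it preserves positive definiteness. The coefficient set of $\tilde F$ is therefore $P\mathcal M$, and Lemma 2 holds for it with the same proof. Applying $P$ to the identity of Lemma 1 gives
$$PM+(n-1)I=t\,PM'.$$
Apply Lemma 2(b) $n-1$ times, and conclude as before with $(n-1)K$ in place of $K$ and $P\mathcal K_R$ in place of $\mathcal K_R$.
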